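\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\rn{{\mathbb R^n}}
\def\cx{{\mathcal X}}
\def\cm{{\mathcal M}}
\def\ca{{\mathcal A}}
\def\cn{{\mathcal N}}
\def\cR{{\mathcal R}}
\def\one{\mathbf 1}
\def\ls{\lesssim}
\def\dt{\,\frac{dt}{t}}
\def\Id{\mathrm{Id}}

\begin{document}
\title{\bf\Large Maximal Function Characterizations of Hardy Spaces Associated with Operators Satisfying Only $L^2$ Off-Diagonal Estimates and Ball Quasi-Banach Function Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
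\maketitle

\begin{abstract}
Let $L$ be an operator with a bounded holomorphic functional calculus on a doubling metric measure space, whose semigroup satisfies $L^2$ off-diagonal estimates, and let $X$ be a ball quasi-Banach function space satisfying one maximal inequality. In this article, we characterize the Hardy space $H_{X,L}$ by the radial and the non-tangential maximal functions of the semigroup. No kernel bound, self-adjointness, or divergence structure is assumed, which answers a question of Yang, Zhang, and Zhuo. If the semigroup improves local integrability at all, then the spatial averages in the radial maximal function can be dropped. For higher order divergence form elliptic operators, this removes the strong ellipticity condition from the theorems of Cao--Mayboroda--Yang and of Lin--Yang--Yang--Yuan. For every such operator and $X=L^p$, we prove that the characterization holds if and only if $p<p_+(L)$, whereas the area function defined by $\nabla^m$ is equivalent to the averaged maximal functions for all $p\in(0,\infty)$ and all $A_\infty$ weights.
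\end{abstract}

\tableofcontents

\section{Introduction}

Fefferman and Stein \cite{FS} showed that the classical Hardy space can be described equally well by area functions and by maximal functions. For an operator $L$, the Hardy space is defined by the area function $S_L$ of the semigroup $e^{-tL}$. Its molecular theory needs only a bounded holomorphic functional calculus and the Davies--Gaffney estimates (see \cite{HLMMY,DL}).

The known estimates of $S_L$ by a maximal function need more. One method integrates by parts on a sawtooth region, and so uses the differential structure of $L$. It was applied to second order divergence form operators by Hofmann and Mayboroda \cite{HM} (see \cite{MP} for weighted spaces). The other method goes back to Calder\'on \cite{C} and uses pointwise kernel bounds. With it, Song and Yan \cite{SY1,SY2} treated non-negative self-adjoint operators with Gaussian upper bounds. Without self-adjointness, Duong et al.\ \cite{DLSY} treated $H^1_L(\rn)$ under Gaussian bounds for both the heat kernel and its gradient.

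In particular, let $L$ be a homogeneous divergence form elliptic operator of order $2m$ on $\rn$. Cao, Mayboroda, and Yang \cite{CMY} obtained the maximal function characterizations of $H^p_L(\rn)$ for $p\in(0,p_+(L))$, and Lin et al.\ \cite[Theorem 3.1]{LYYY} extended them to ball quasi-Banach function spaces $X$. Both results assume pointwise strong ellipticity, which for $m\ge2$ is in general stronger than the G\aa rding inequality used to define $L$. Yang, Zhang, and Zhuo \cite[Subsection 5.1]{YZZ} recorded the more general open problem: \emph{does the maximal function control $S_L$ when no special structure of $L$ is available?}

The main purpose of this article is to answer this question affirmatively, on every doubling metric measure space (Theorem \ref{main}). For the elliptic operators above, our results improve \cite[Theorem 3.1]{LYYY} in four ways (Theorems \ref{ell} and \ref{sharp}).
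\begin{itemize}
\item The G\aa rding inequality suffices.
\item The pointwise maximal function $\sup_{t>0}|e^{-tL}f|$ also characterizes $H_{X,L}(\rn)$, although the heat kernel may be unbounded.
\item The equivalence between the averaged maximal functions and the area function $S_h$ defined by $\nabla^m$ needs no relation between $X$ and $p_+(L)$.
\item For $S_L$ and $X=L^p(\rn)$, the range $p<p_+(L)$ is exact for each individual $L$, and the endpoint always fails.
\end{itemize}
We do not consider the Riesz transform characterizations of \cite{LYYY}. For abstract operators, we make no claim about the equivalence when $p\ge p_+(L)$.

As in \cite{C,SY1}, we cut a reproducing formula along a sawtooth region. The part inside the region need not be a bounded function here, and we estimate it in $L^2$ instead. The difficulty is that off-diagonal tails from infinitely many scales overlap. We control them by a quadratic estimate with a growing weight and a moving truncation (Lemma \ref{dual}), which we derive from the unweighted one by the semigroup law. For the pointwise maximal function, we adapt the halving argument of Christ and Kiselev \cite{CK} to tent spaces.

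The article is arranged as follows. Section \ref{s2} contains the assumptions and the basic tools. Section \ref{s3} treats general operators, Section \ref{s4} treats elliptic operators, and Section \ref{s5} gives applications to concrete spaces.

Finally, we fix some notation. We write $A\ls B$ if $A\le CB$ with $C$ independent of the functions, points, sets, and scales involved, and $A\sim B$ if $A\ls B\ls A$. The symbol $\|\cdot\|_p$ denotes the $L^p$ norm, $p'$ the conjugate exponent, and $\one_E$ the characteristic function of $E$. For a function $F(y,t)$, we put $F_t:=F(\cdot,t)$.

\section{Preliminaries}\label{s2}

Let $(\cx,\rho,\mu)$ be a metric space with a Borel regular measure such that $V(x,t):=\mu(B(x,t))\in(0,\infty)$ and, for some $n>0$,
\[
V(x,\lambda t)\ls\lambda^nV(x,t)\qquad(x\in\cx,\ t>0,\ \lambda\ge1).
\]
Let $\cm$ be the uncentered Hardy--Littlewood maximal operator and $\cm_\theta h:=[\cm(|h|^\theta)]^{1/\theta}$. A weight $w$ belongs to $A_1$ if $\cm w\le Cw$ almost everywhere. The least such $C$ is $[w]_{A_1}$, and $w(E):=\int_Ew\,d\mu$.

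\subsection{Operators with Off-Diagonal Estimates}

\begin{assumption}\label{AL}
The operator $L$ is injective and sectorial of angle less than $\pi/2$ on $L^2(\cx)$, and has a bounded holomorphic functional calculus. There exists a $\kappa>0$ such that $P_t:=e^{-t^\kappa L}$ satisfies, for all $N,t>0$ and all measurable sets $E,F$,
\begin{equation}\label{od}
\|\one_EP_t\one_F\|_{L^2\to L^2}\le C_N\,[1+\rho(E,F)/t]^{-N}.
\end{equation}
\end{assumption}

This assumption is in force throughout, and it also holds for $L^*$. Let $Q^k_t:=(t^\kappa L)^kP_t$ and $Q_t:=Q^1_t$. The functional calculus is used only through the quadratic estimates of McIntosh \cite{Mc}:
\begin{equation}\label{quad}
\int_0^\infty\left(\|Q_t^kh\|_2^2+\|(Q_t^k)^*h\|_2^2\right)\dt\ls\|h\|_2^2\qquad(k\ge1).
\end{equation}
We use the averages
\begin{align*}
[h]_{q,t}(x)&:=\left\{\frac1{V(x,t)}\int_{B(x,t)}|h|^q\,d\mu\right\}^{1/q},\\
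\langle h\rangle_{t,N}(x)&:=\left\{\frac1{V(x,t)}\int_\cx\frac{|h(y)|^2\,d\mu(y)}{[1+\rho(x,y)/t]^N}\right\}^{1/2},
\end{align*}
and abbreviate $[h]_t:=[h]_{2,t}$ and $\langle h\rangle_t:=\langle h\rangle_{t,2n+1}$. Doubling, the Tonelli theorem, and summation over annuli give, for fixed $q\in[1,\infty)$, $c>0$, and $N>2n$,
\begin{gather}
\|h\|_q\sim\|[h]_{q,t}\|_q,\qquad \langle h\rangle_{t,N}\sim\langle[h]_{ct}\rangle_{t,N},\qquad\|\langle h\rangle_{t,N}\|_2\ls\|h\|_2,\label{av1}\\
\langle h\rangle_{t,N}(y)\ls[1+\rho(x,y)/t]^{n/2}\cm_2h(x).\label{av2}
\end{gather}

\begin{definition}
Let $q\in[2,\infty)$. A family $\{A_t\}_{t>0}$ of linear operators on $L^2(\cx)$ is \emph{$q$-local} if $[A_th]_{q,t}\le C_N\langle h\rangle_{t,N}$ for all $N$, $t$, and $h$. It is \emph{local} if it is $2$-local. Let $p_+(L)$ be the supremum of the $q$ for which $\{P_t\}$ is $q$-local.
\end{definition}

By doubling, $q$-locality is preserved when $A_t$ is replaced by $A_\tau$ with $\tau\sim t$. Given a $1$-Lipschitz function $d:\cx\to[0,\infty)$, we always write
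\[
v_t:=1+d/t.
\]

\begin{lemma}\label{loc}
Let $\{A_t\}$ be $q$-local.
\begin{itemize}
\item[\rm(i)] If $\{B_t\}$ is local, then $\{A_tB_t\}$ is $q$-local.
\item[\rm(ii)] For any $b\in\mathbb R$, $[v_t^bA_th]_{q,t}\ls\langle v_t^bh\rangle_t$, uniformly in $d$. Hence $\|v_t^bA_th\|_2\ls\|v_t^bh\|_2$, and $[h]_t\le v_t^b$ on $\cx$ implies $[A_th]_{q,t}\ls v_t^b$ on $\cx$.
\end{itemize}
Moreover, for any $k\ge0$, $\{Q_t^k\}$ is $q$-local if $q=2$ or $2<q<p_+(L)$. In particular, $p_+(L)\ge2$.
\end{lemma}

\begin{proof}
Item (i) follows from \eqref{av1} and the estimate $\langle\langle h\rangle_{t,N+2n+1}\rangle_{t,N}\ls\langle h\rangle_{t,N}$. Item (ii) follows from \eqref{av1} and $v_t(x)\le v_t(y)[1+\rho(x,y)/t]$.

Let $\Phi_k(u):=\one_EL^ke^{-uL}\one_F$. Since $\|\Phi_{k+2}(u)\|\ls u^{-k-2}$, the Taylor formula on $[u,(1+\eta)u]$ gives
\[
u^{k+1}\|\Phi_{k+1}(u)\|\ls\eta^{-1}u^k\sup_{[u,2u]}\|\Phi_k\|+\eta\qquad(0<\eta\le1).
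\]
Take $u=t^\kappa$ and $\eta=[1+\rho(E,F)/t]^{-N}$. By induction, every $Q_t^k$ satisfies \eqref{od}, and so is local by summation over annuli. Finally, $Q_t^k=2^kP_\tau Q_\tau^k$ with $\tau=2^{-1/\kappa}t$, and (i) applies.
\end{proof}

For an integer $M\ge1$, let
\[
T_t:=\frac{\kappa2^{M+1}}{M!}Q_t^M,\qquad\Pi_t:=\sum_{k=0}^M\frac{2^k}{k!}Q_t^kP_t,\qquad\pi F:=\int_0^\infty T_tF_t\dt.
\]
By \eqref{quad} and duality, $\pi$ is bounded from $\mathcal H:=L^2(\cx\times(0,\infty),d\mu\,dt/t)$ to $L^2(\cx)$. We have $-t\partial_t\Pi_t=T_tQ_t$, and $\Pi_t$ tends strongly to $\Id$ as $t\to0$ and to $0$ as $t\to\infty$. Thus, for any $f\in L^2(\cx)$,
\begin{equation}\label{rep}
f=\int_0^\infty T_tQ_tf\dt\qquad\text{and}\qquad\Pi_\tau f=\int_\tau^\infty T_tQ_tf\dt.
\end{equation}

\subsection{Ball Quasi-Banach Function Spaces}

Following \cite{SHYY}, a quasi-Banach space $X$ of measurable functions on $\cx$ is a \emph{ball quasi-Banach function space} if it contains $\one_B$ for every ball $B$, if $|g|\le|f|$ implies $\|g\|_X\le\|f\|_X$, and if $0\le f_j\uparrow f$ implies $\|f_j\|_X\uparrow\|f\|_X$. It is a \emph{ball Banach function space} if, in addition, $\|\cdot\|_X$ is a norm and $\int_B|f|\,d\mu\le C_B\|f\|_X$ for every ball $B$. Let $\|f\|_{X^{1/s}}:=\|\,|f|^{1/s}\|_X^s$, and let $Y'$ denote the associate space (K\"othe dual) of $Y$.

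\begin{assumption}\label{AX}
For some $s\in(0,1]$ and $q\in(1,\infty]$, $X^{1/s}$ is a ball Banach function space and $\cm_{(q/s)'}$ is bounded on $(X^{1/s})'$.
\end{assumption}

This is \cite[Assumption 2.12]{LYYY}. It becomes weaker as $q$ increases. The space $L^p(\cx)$ satisfies it whenever $s<\min\{1,p\}$ and $q>\max\{1,p\}$. We need the following form of the extrapolation theorem of Rubio de Francia (compare \cite{CMP}).

\begin{lemma}\label{extra}
Let $X$ satisfy Assumption \ref{AX} and let $r:=(q/s)'$. Suppose that $F,G\ge0$ satisfy $\int F^sw\,d\mu\le C\int G^sw\,d\mu$ whenever $w^r\in A_1$, with $C$ controlled by $[w^r]_{A_1}$. Then $\|F\|_X\ls\|G\|_X$.
\end{lemma}

\begin{proof}
Let $Y:=X^{1/s}$, let $A$ be twice the norm of $\cm_r$ on $Y'$, and let $g\ge0$ satisfy $\|g\|_{Y'}=1$. Define $w^r:=\sum_{k\ge0}A^{-kr}\cm^k(g^r)$. Then $\cm(w^r)\le A^rw^r$ and $g\le w\le\sum_kA^{-k}(\cm_r)^kg$, so $\|w\|_{Y'}\le2$. Hence $\int F^sg\,d\mu\ls\int G^sw\,d\mu\le2\|G\|_X^s$. Take the supremum over $g$ and use the Lorentz--Luxemburg theorem $Y''=Y$.
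\end{proof}

\subsection{Hardy Spaces $H_{X,L}(\cx)$ and Dyadic Blocks}

For $F\in\mathcal H$ and $f\in L^2(\cx)$, let
\[
\ca F:=\left\{\int_0^\infty[F_t]_t^2\dt\right\}^{1/2}\qquad\text{and}\qquad S_Lf:=\left\{\int_0^\infty[Q_tf]_t^2\dt\right\}^{1/2}.
\]
The \emph{Hardy space} $H_{X,L}(\cx)$ is the completion of $\{f\in L^2(\cx):S_Lf\in X\}$ under $\|S_Lf\|_X$.

We use the dyadic cubes of Christ \cite[Theorem 11]{Ch}. For some $\delta\in(0,1)$, these are open sets forming nested partitions of $\cx$, up to null sets, indexed by $j\in\mathbb Z$. A cube $I$ of generation $j$ is assigned the size $\ell(I):=C_0\delta^j$, with $C_0$ so large that $\operatorname{diam}I<\delta\ell(I)$. It contains a ball $B(z_I,c\ell(I))$ and, for some $\eta_0>0$,
\begin{equation}\label{small}
\mu(\{x\in I:\rho(x,\cx\setminus I)\le u\ell(I)\})\ls u^{\eta_0}\mu(I)\qquad(u>0).
\end{equation}
Cubes are labelled by their generation, and $I\subset R$ is understood to include $\ell(I)\le\ell(R)$. The boxes $W_I:=I\times(\delta\ell(I),\ell(I)]$ partition $\cx\times(0,\infty)$ up to a null set. Let
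\[
\alpha_I^2:=\frac1{\mu(I)}\iint_{W_I}|F|^2\,d\mu\dt,\qquad e(I):=\sum_{I'\supset I}\alpha_{I'}^2,\qquad\ca_{\rm d}F:=\Big(\sum_I\alpha_I^2\one_I\Big)^{1/2}.
\]
Since $I\subset B(y,t)$ for $(y,t)\in W_I$, we have $\ca_{\rm d}F\ls\ca F$ and, by the Tonelli theorem, for any $w\ge0$,
\begin{equation}\label{tent}
\int_\cx(\ca F)^2w\,d\mu\ls\int_0^\infty\!\!\int_\cx\langle F_t\rangle_t^2\,w\,d\mu\dt\ls\sum_I\alpha_I^2\mu(I)\inf_I\cm w.
\end{equation}
For a cube $R$, we call $F$ an \emph{$R$-block} if it vanishes outside $R\times(0,\ell(R)]$ and $\ca_{\rm d}F\le1$. We put $\omega_R:=1+\rho(\cdot,R)/\ell(R)$. Item (i) below is a dyadic form of the atomic decomposition in \cite{CMS}.

\begin{lemma}\label{blocks}
Let $s\in(0,1]$.
\begin{itemize}
\item[\rm(i)] Any $F\in\mathcal H$ is a sum $\sum_i\lambda_iF^i$ of disjointly supported terms, where $F^i$ is an $R_i$-block, $\lambda_i>0$, and $\sum_i\lambda_i^s\one_{R_i}\ls(\ca F)^s$.
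\item[\rm(ii)] Any $R$-block $F$ satisfies $\|F\|_{\mathcal H}^2\le\mu(R)$ and, on $\cx$ and for any $r>0$,
\begin{equation}\label{carl}
\int_0^r\langle F_t\rangle_r^2\dt\ls1,\qquad\int_{r/2}^r\langle F_t\rangle_t\dt\ls1.
\end{equation}
\item[\rm(iii)] Let $q\in(1,\infty)$, $w^{(q/s)'}\in A_1$, and $b>n/s$. If $[g]_{q,2^j\ell(R)}(z_R)\le1$ for all $j\ge0$, then $\int(\omega_R^{-b}|g|)^sw\,d\mu\ls w(R)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $e(I)\le\mu(I)^{-1}\|F\one_{\{t>\delta\ell(I)\}}\|_{\mathcal H}^2$, the function $e$ tends to $0$ along the ancestors of any cube. So every cube of $\mathcal G_k:=\{I:4^{k-1}<e(I)\le4^k\}$ lies in a maximal one, $R$. The restriction of $2^{-k}F$ to $\bigcup\{W_I:I\in\mathcal G_k,\,I\subset R\}$ is an $R$-block. For fixed $k$, these $R$ are disjoint subsets of $\{\ca_{\rm d}F>2^{k-1}\}$. Summing over $k$ proves (i).

(ii) The first claim is immediate. If a ball $B$ has radius at least $r$, then any cube whose box meets $B\times(0,r)$ lies in $2B$. Hence $\int_0^r\int_B|F|^2\,d\mu\,dt/t\le\mu(2B)$. Summation over annuli gives the first estimate in \eqref{carl}, which implies the second.

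(iii) Let $B_j:=B(z_R,2^j\ell(R))$. By the H\"older inequality and the $A_1$ condition, $\int_{B_j}|g|^sw\,d\mu\ls\mu(B_j)\operatorname{ess\,inf}_Rw\ls2^{jn}w(R)$. Multiply by $2^{-jbs}$ and sum.
\end{proof}

\section{Maximal Function Characterizations of $H_{X,L}(\cx)$}\label{s3}

For $f\in L^2(\cx)$, the \emph{radial}, the \emph{non-tangential}, and the \emph{pointwise radial maximal functions} are
\[
\cR_hf(x):=\sup_{t>0}[P_tf]_t(x),\qquad\cn_hf(x):=\sup_{\rho(x,y)<t}[P_tf]_t(y),\qquad f_L^+:=\sup_{t>0}|P_tf|.
\]
The last supremum is taken over rational $t$. By continuity in $L^2$, $|P_tf|\le f_L^+$ almost everywhere for each $t>0$. Each of these functions defines a Hardy space by completion, as $S_L$ does. We say that two such spaces \emph{coincide} if their quasi-norms are equivalent on all of $L^2(\cx)$, the value $\infty$ being allowed. The following is the main result of this article.

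\begin{theorem}\label{main}
Let $L$ satisfy Assumption \ref{AL}, and let $X$ satisfy Assumption \ref{AX} for some $s\in(0,1]$ and $q\in(1,\infty]$. Then the following hold for any $f\in L^2(\cx)$.
\begin{itemize}
\item[\rm(i)] $\|S_Lf\|_X\ls\|\cR_hf\|_X\sim\|\cn_hf\|_X$.
\item[\rm(ii)] If $q<p_+(L)$, then $\|S_Lf\|_X\sim\|\cR_hf\|_X\sim\|\cn_hf\|_X$.
\item[\rm(iii)] If $q<p_+(L)$ and $p_+(L)>2$, then also $\|S_Lf\|_X\sim\|f_L^+\|_X$.
\end{itemize}
\end{theorem}

\begin{remark}
(a) For $X=L^p(\cx)$, item (i) holds for all $p\in(0,\infty)$, and (ii) for all $p\in(0,p_+(L))$. The latter range always contains $(0,2)$.

(b) If the heat kernel has Gaussian upper bounds, then $p_+(L)=\infty$. Thus, (iii) gives the radial maximal function characterization without the self-adjointness in \cite{SY2} or the gradient bounds in \cite{DLSY}.

(c) By (ii), (iii), and \eqref{av2}, $\|f_L^+\|_p\ls\|f\|_p$ for $2<p<p_+(L)$. For second order divergence form operators on arbitrary open sets, maximal inequalities of this kind were obtained in \cite{CD} by means of $p$-ellipticity.
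\end{remark}

The proof needs several lemmas. For $a>0$, define
\[
\cn_a^*f(x):=\sup_{y,t}\frac{[P_tf]_t(y)}{[1+\rho(x,y)/t]^a},\qquad\widetilde\cR f:=\sup_{\tau>0}[U_\tau]_{\tau/2},\qquad U_\tau:=\left\{\int_\tau^{2\tau}|P_tf|^2\dt\right\}^{1/2}.
\]
The next lemma follows classical lines (compare \cite[Section 3]{SY2}).

\begin{lemma}\label{comp}
Let $\theta\in(0,1]$ and $a:=n/\theta$. Then
\[
\widetilde\cR f\ls\cR_hf\le\cn_hf\ls\cn_a^*f\ls\min\{\cm_2f,\ \cm_\theta(\widetilde\cR f)\}.
\]
If $p_+(L)>2$, then also $\cn_a^*f\ls\cm_\theta(f_L^+)$ almost everywhere.
\end{lemma}

\begin{proof}
The first three inequalities are immediate, and $\cn_a^*f\ls\cm_2f$ follows from \eqref{av2}. Fix $x$ and let $d:=\rho(x,\cdot)$. We have $[U_\tau]_{\tau/4}(y)\ls\widetilde\cR f(z)$ for all $z\in B(y,\tau/4)$. Averaging the $\theta$-th power over $z$ gives $[U_\tau]_{\tau/4}\ls v_\tau^a\,\cm_\theta(\widetilde\cR f)(x)$. For $t\in[\tau,2\tau]$, we have $P_{4\tau}=P_uP_t$ with $u\sim\tau$. Using locality and averaging in $t$, we obtain, for large $N$,
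\[
[P_{4\tau}f]_{4\tau}\ls\langle U_\tau\rangle_{\tau,N}\sim\langle[U_\tau]_{\tau/4}\rangle_{\tau,N}\ls v_\tau^a\,\cm_\theta(\widetilde\cR f)(x).
\]

Now let $2<r<p_+(L)$. The semigroup law and Lemma \ref{loc}(ii) give $[P_tf]_{r,t}\ls v_t^a\cn_a^*f(x)$. Also, $[P_tf]_{\theta,t}\ls v_t^a\cm_\theta(f_L^+)(x)$. By the H\"older inequality, for some $\gamma\in(0,1)$,
\[
\cn_a^*f(x)\ls[\cn_a^*f(x)]^{1-\gamma}[\cm_\theta(f_L^+)(x)]^\gamma.
\]
Since $\cn_a^*f\ls\cm_2f<\infty$ almost everywhere, the last claim follows.
\end{proof}

\subsection{A Sawtooth Estimate}

The following lemma takes the place of both kernel bounds and finite propagation speed.

\begin{lemma}\label{dual}
Let $b>0$, and let $d$ be $1$-Lipschitz with $\inf d>0$. Then, with a constant independent of $d$,
\[
\int_0^\infty\left\|v_t^b\,T_t^*(\one_{\{d<t\}}h)\right\|_2^2\dt\ls\|h\|_2^2.
\]
\end{lemma}

\begin{proof}
Since $v_t\ge1$, we may increase $b$ and assume $b>\kappa M$. Let
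\[
h_t:=\one_{\{d<t\}}h,\qquad\varphi(t):=\|v_t^bT_t^*h_t\|_2,\qquad\psi(t):=\|T_t^*h\|_2+\|v_t^{-1}(h-h_t)\|_2.
\]
The function $\varphi$ is bounded by Lemma \ref{loc}(ii), and it vanishes for $t\le\inf d$. By \eqref{quad} and $\int_0^{d}(t/d)^2\,dt/t=1/2$, we have $\int_0^\infty\psi^2\,dt/t\ls\|h\|_2^2$.

Let $K\ge2$. Then $T_{Kt}^*=K^{\kappa M}P_\tau^*T_t^*$, where $\tau:=(K^\kappa-1)^{1/\kappa}t\sim Kt$ uniformly in $K$. Lemma \ref{loc}(ii) at scale $Kt$ gives
\[
\varphi(Kt)\le C\|h_{Kt}-h_t\|_2+CK^{\kappa M}\|v_{Kt}^bT_t^*h_t\|_2,
\]
with $C$ independent of $K$. Now $\|h_{Kt}-h_t\|_2\le(1+K)\psi(t)$ and
\[
v_{Kt}^b\le(2/K)^bv_t^b+2^b\one_{\{d<Kt\}}.
\]
Moreover, by Lemma \ref{loc}(ii) again,
\[
\|\one_{\{d<Kt\}}T_t^*h_t\|_2\le\|T_t^*h\|_2+(1+K)\|v_t^{-1}T_t^*(h-h_t)\|_2\le C_K\psi(t).
\]
Fix $K$ so large that $C2^bK^{\kappa M-b}\le1/2$. Then
\[
\varphi(Kt)\le\tfrac12\varphi(t)+C_K\psi(t).
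\]
Take norms in $L^2((0,\Lambda),dt/t)$. The norm of $\varphi$ is finite and does not exceed that of $\varphi(K\cdot)$, so it can be absorbed. Letting $\Lambda\to\infty$ proves the lemma.
\end{proof}

To treat $S_L$ and $S_h$ together, we call $\Theta_t:=t^\sigma DP_t$ \emph{admissible} if $\sigma>0$, $D$ is a linear map from the domain of $L$ to (possibly vector-valued) $L^2$ functions, $\{\Theta_t\}$ is local, and $\int_0^\infty\|\Theta_th\|_2^2\,dt/t\ls\|h\|_2^2$. For instance, $Q_t$ is admissible.

\begin{proposition}\label{saw}
Let $\Theta_t$ be admissible and $a>0$. Let $B$ be a ball of radius $r$ and $\emptyset\ne E\subset B$. If $f\in L^2(\cx)$ and $\cn_a^*f\le1$ on $E$, then
\[
\int_0^r\int_{\{\rho(\cdot,E)<t\}}|\Theta_tf|^2\,d\mu\dt\ls\mu(B).
\]
\end{proposition}

\begin{proof}
Let $d:=\rho(\cdot,E)+\epsilon$ with $\epsilon\in(0,r)$. By monotone convergence, it suffices to prove the estimate for the region $\{d<t\}$, uniformly in $\epsilon$. Let $b:=a+n$ and choose $M$ with $\kappa M>b$. By hypothesis $[P_tf]_t\le v_t^a$. So the semigroup law and Lemma \ref{loc} give
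\begin{equation}\label{size}
[P_tf]_t+[Q_tf]_t+[\Pi_tf]_t+[T_tQ_tf]_t\ls v_t^a.
\end{equation}
Since $\int v_r^{-2n}\,d\mu\ls\mu(B)$, it follows that
\begin{equation}\label{top}
\|v_r^{-b}P_rf\|_2^2+\|v_r^{-b}\Pi_rf\|_2^2\ls\mu(B).
\end{equation}
Next, for any functions $H_t$ with $[H_t]_t\ls v_t^{-n}$, applying \eqref{av1} at scale $t/2$ gives
\begin{equation}\label{layer}
\int_0^r\|\one_{\{d\ge t\}}H_t\|_2^2\dt\ls\int_\cx\int_0^{\min\{r,2d\}}v_t^{-2n}\dt\,d\mu\ls\int_\cx v_r^{-2n}\,d\mu\ls\mu(B).
\end{equation}
In particular, $G_t:=\one_{\{d\ge t\}}Q_tf$ satisfies
\begin{equation}\label{G}
\int_0^r\|v_t^{-b}G_t\|_2^2\dt\ls\mu(B).
\end{equation}
By \eqref{rep}, $f=\Pi_rf+\beta+g$, where
\[
\beta:=\int_0^rT_tG_t\dt\qquad\text{and}\qquad g:=\int_0^rT_t(\one_{\{d<t\}}Q_tf)\dt.
\]

\textbf{Step 1.} We estimate the contributions of $\Pi_rf$ and $\beta$. If $\tau^\kappa=u^\kappa+t^\kappa$, then
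\[
\Theta_uQ_t^k=(u/\tau)^\sigma(t/\tau)^{\kappa k}\,\tau^\sigma DQ_\tau^k.
\]
The family $\tau^\sigma DQ_\tau^k$ is local, since it is a constant multiple of $\Theta_{\tau_1}Q^k_{\tau_1}$ with $\tau_1=2^{-1/\kappa}\tau$. Also, $v_\tau\le2$ on $\{d<u\}$ and $v_\tau^{-b}\le(\tau/t)^bv_t^{-b}$. Thus,
\[
\|\one_{\{d<u\}}\Theta_uQ_t^kh\|_2\ls(u/\tau)^\sigma(t/\tau)^{\kappa k-b}\|v_t^{-b}h\|_2.
\]
For $u<r$, this gives $\|\one_{\{d<u\}}\Theta_u\Pi_rf\|_2\ls(u/r)^\sigma\|v_r^{-b}P_rf\|_2$ and
\[
\|\one_{\{d<u\}}\Theta_u\beta\|_2\ls\int_0^r\min\left\{(u/t)^\sigma,(t/u)^{\kappa M-b}\right\}\|v_t^{-b}G_t\|_2\dt.
\]
By \eqref{top}, \eqref{G}, and the Young inequality, both have norm $\ls\mu(B)^{1/2}$ in $L^2((0,r),du/u)$.

\textbf{Step 2.} By the quadratic estimate for $\Theta_t$, it remains to show that $\|g\|_2^2\ls\mu(B)$. Write $g=g_1-g_2+g_3$, where
\begin{gather*}
g_1:=\int_0^r\one_{\{d<t\}}T_tQ_tf\dt,\qquad g_2:=\int_0^r\one_{\{d<t\}}T_tG_t\dt,\\
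g_3:=\int_0^r\one_{\{d\ge t\}}T_t(\one_{\{d<t\}}Q_tf)\dt.
\end{gather*}
All three integrands vanish for $t\le\epsilon$.

For almost every $(y,\tau)$, $\int_\tau^rT_tQ_tf(y)\,dt/t=\Pi_\tau f(y)-\Pi_rf(y)$. Averaging over $\tau\in(d(y)/2,d(y))$ gives
\[
|g_1|^2\ls\one_{\{d<r\}}|\Pi_rf|^2+\int_0^r\one_{\{t\le d\le2t\}}\left(|\Pi_tf|^2+|T_tQ_tf|^2\right)\dt.
\]
Since $v_t\le3$ on $\{d\le2t\}$, we obtain $\|g_1\|_2^2\ls\mu(B)$ from \eqref{size}, \eqref{top}, and \eqref{layer}.

For any $h\in L^2(\cx)$, \eqref{G} and Lemma \ref{dual} give
\[
|(g_2,h)|\le\int_0^r\|v_t^{-b}G_t\|_2\,\|v_t^bT_t^*(\one_{\{d<t\}}h)\|_2\dt\ls\mu(B)^{1/2}\|h\|_2.
\]

Finally, $[\one_{\{d<t\}}Q_tf]_t\ls\one_{\{d<2t\}}\ls v_t^{-n-1}$ by \eqref{size}. So $H_t:=v_tT_t(\one_{\{d<t\}}Q_tf)$ satisfies $[H_t]_t\ls v_t^{-n}$. The Cauchy--Schwarz inequality gives $|g_3|^2\le\int_0^r\one_{\{d\ge t\}}|H_t|^2\,dt/t$, and \eqref{layer} completes the proof.
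\end{proof}

\subsection{Estimates for Blocks}

For $F\in\mathcal H$ and a family $\{A_t\}$, let
\[
\pi^\sharp F:=\sup_{\tau>0}\left|\int_\tau^\infty T_tF_t\dt\right|\qquad\text{and}\qquad\mathcal V_AF:=\left\{\int_0^\infty|A_tF_t|^2\dt\right\}^{1/2}.
\]
We use $\pi^\sharp$ only on blocks, for which the integrals converge absolutely almost everywhere.

\begin{proposition}\label{synth}
Let $\kappa M>n/2$, $b\ge0$, and let $F$ be an $R$-block. If $p=2$ or $2<p<p_+(L)$, then $\|\omega_R^b\pi F\|_p\ls\mu(R)^{1/p}$. If $2<p<q<p_+(L)$ and $\{A_t\}$ is $q$-local, then also
\[
\|\omega_R^b\pi^\sharp F\|_p+\|\omega_R^b\mathcal V_AF\|_p\ls\mu(R)^{1/p}.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} We reduce to $b=0$. Let $\{A_t\}$ be any $p$-local family and $t\le\ell(R)<\rho(x,R)$. Then $\mu(R)\ls[\rho(x,R)/t]^nV(x,t)$, so for any $N$,
\[
[A_tF_t]_{p,t}(x)\ls[t/\rho(x,R)]^N\mu(R)^{-1/2}\|F_t\|_2.
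\]
By \eqref{av1},
\[
\|\one_{\{\omega_R>3\}}\omega_R^bA_tF_t\|_p\ls\frac t{\ell(R)}\,\mu(R)^{1/p-1/2}\|F_t\|_2.
\]
The Minkowski and the Cauchy--Schwarz inequalities now give all the claimed bounds on $\{\omega_R>3\}$. So we may take $b=0$. The case $p=2$ is then the boundedness of $\pi$ on $\mathcal H$. From now on, $2<p<q<p_+(L)$.

\textbf{Step 2.} We estimate $h:=\pi F$ by a good-$\lambda$ argument of the type used in \cite{AM}. We claim that
\begin{equation}\label{bmo}
[(\Id-P_r)^Mh]_r\ls1\qquad(r>0).
\end{equation}
Let $B:=B(x,r)$ and $h_r:=\pi(F\one_{\{t<r\}})$. By \eqref{carl}, $\|\pi(F\one_{2B\times(0,r)})\|_2^2\ls\mu(B)$. For $t<r$, Lemma \ref{loc}(ii) with $d=\rho(\cdot,B)$ gives
\[
\|\one_BT_t(\one_{\cx\setminus2B}F_t)\|_2\ls(t/r)\mu(B)^{1/2}\langle F_t\rangle_r(x).
\]
Hence $[h_r]_r\ls1$ on $\cx$ by \eqref{carl}, and so $[(\Id-P_r)^Mh_r]_r\ls1$. For $t\ge r$, the formula
\begin{equation}\label{diff}
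(\Id-P_r)^MP_t=\int_{[0,r^\kappa]^M}L^Me^{-(t^\kappa+u_1+\cdots+u_M)L}\,du
\end{equation}
shows that $(t/r)^{\kappa M}(\Id-P_r)^MT_t$ is local at scale $t$, uniformly in $r$. Therefore $[(\Id-P_r)^MT_tF_t]_r\ls(r/t)^{\kappa M-n/2}\langle F_t\rangle_t$. Integrating over $t\ge r$ with \eqref{carl} proves \eqref{bmo}.

Let $O_\lambda:=\{\cm_2h>\lambda\}$. Then $\mu(O_\lambda)\ls\lambda^{-2}\mu(R)$, so $O_\lambda\ne\cx$ for large $\lambda$. Cover $O_\lambda$ by Whitney balls $B_i=B(x_i,r_i)$ such that $\sum_i\mu(B_i)\ls\mu(O_\lambda)$ and $3B_i\not\subset O_\lambda$. If $K$ is large, then $\cm_2(\one_{3B_i}h)>K\lambda$ on $B_i\cap O_{K\lambda}$. With $r=3r_i$, split $h=(\Id-P_r)^Mh+\widetilde h$. Since $\Id-(\Id-P_r)^M$ is $q$-local, \eqref{av2} gives $[\widetilde h]_{q,r}(x_i)\ls\lambda$. By \eqref{bmo} and the weak type $(2,2)$ and $(q,q)$ bounds for $\cm_2$,
\[
\mu(O_{K\lambda})\le C\left[K^{-q}+(K\lambda)^{-2}\right]\mu(O_\lambda).
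\]
Choose first $K$ and then $\lambda_0$ so that the factor is at most $K^{-p}/2$ for $\lambda\ge\lambda_0$. Iterating this, and using $\mu(O_\lambda)\ls\lambda^{-2}\mu(R)$ for $\lambda\le\lambda_0$, we obtain $\|h\|_p^p\le\|\cm_2h\|_p^p\ls\mu(R)$.

\textbf{Step 3.} We estimate $\mathcal V_AF$. Let $g\ge0$ satisfy $\|g\|_{(p/2)'}=1$, and let $w:=\cm_{(q/2)'}g$. By \eqref{av1}, the H\"older inequality on balls, and \eqref{tent},
\[
\int_\cx(\mathcal V_AF)^2g\,d\mu\ls\int_0^\infty\!\!\int_\cx\langle F_t\rangle_t^2\,w\,d\mu\dt\ls\int_R\cm w\,d\mu\ls\mu(R)^{2/p}.
\]
The last inequality holds because $(q/2)'<(p/2)'$.

\textbf{Step 4.} We estimate $\pi^\sharp F$ by halving the energy, as in \cite{CK}. Fix $R$ and $\epsilon>0$. Let $\Gamma$ be the supremum of $\mu(R)^{-1/p}\|\pi^\sharp F\|_p$ over all $R$-blocks that vanish for $t<\epsilon$. By $p$-locality, $\Gamma<\infty$. By monotone convergence, it suffices to bound $\Gamma$ independently of $R$ and $\epsilon$.

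For such a block $F$, let $\mathcal S$ be the family of maximal cubes $J\subset R$ with $e(J)>1/2$. Let $\zeta:=\sum_{J\in\mathcal S}\ell(J)\one_J$ and
\[
F^1:=F\one_{\{t>\zeta\}},\qquad F^0:=F\one_{\{\delta\zeta<t\le\zeta\}},\qquad F^2:=F\one_{\{t\le\delta\zeta\}}.
\]
Both $\sqrt2F^1$ and $\sqrt2F^2$ are $R$-blocks. Put
\[
\mathcal E:=\int_0^\infty\left(|T_tF_t^0|+\one_{\{t>\zeta\}}|T_tF_t^2|+\one_{\{t\le\zeta\}}|T_tF_t^1|\right)\dt.
\]
If $\tau\ge\zeta(x)$, then $|\int_\tau^\infty T_tF_t(x)\,dt/t|\le\pi^\sharp F^1(x)+\mathcal E(x)$. If $\tau<\zeta(x)$, it is at most $|\pi F^1(x)|+\pi^\sharp F^2(x)+\mathcal E(x)$. Thus,
\begin{equation}\label{half}
\pi^\sharp F\le\max\{\pi^\sharp F^1,\pi^\sharp F^2\}+|\pi F^1|+\mathcal E.
\end{equation}

We show that $\|\mathcal E\|_p\ls\mu(R)^{1/p}$. We have $\mathcal E\le\sum_{J\in\mathcal S}\int_0^{\ell(J)}u_{J,t}\,dt/t$, where
\[
u_{J,t}:=\left(\one_{\{t>\delta\ell(J)\}}+\one_{\cx\setminus J}\right)|T_t(\one_JF_t)|+\one_J|T_tF_t^1|.
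\]
Let $\partial_J:=\rho(\cdot,J)+\rho(\cdot,\cx\setminus J)$. Since $F_t^1$ vanishes on $J$ for $t\le\ell(J)$, $q$-locality gives
\[
[u_{J,t}]_{q,t}\ls\left\{\one_{\{t>\delta\ell(J)\}}\omega_J^{-n-1}+(1+\partial_J/t)^{-n-1}\right\}\langle F_t\rangle_t.
\]
Summing over dyadic intervals of $t$ with \eqref{carl}, we find that
\[
\int_0^{\ell(J)}[u_{J,t}]_{q,t}\dt\ls\Lambda_J:=\omega_J^{-n-1}\log\left(2+\frac{\ell(J)}{\partial_J}\right).
\]
Apply \eqref{small} to $J$ and to the boundedly many nearby cubes of the same generation. This gives $\mu(\{\partial_J\le u\ell(J)\})\ls u^{\eta_0}\mu(J)$ for $u\le1$. So the H\"older inequality on annuli yields $\int\Lambda_Jw\,d\mu\ls\mu(J)\inf_J\cm_{q'}w$ for any $w\ge0$. Now let $g\ge0$ satisfy $\|g\|_{p'}=1$. The cubes $J$ are disjoint and $q'<p'$, so
\[
\int_\cx\mathcal Eg\,d\mu\ls\sum_{J\in\mathcal S}\int_\cx\Lambda_J\,\cm_{q'}g\,d\mu\ls\int_R\cm_{q'}\cm_{q'}g\,d\mu\ls\mu(R)^{1/p}.
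\]

Finally, $\|\max\{g_1,g_2\}\|_p^p\le\|g_1\|_p^p+\|g_2\|_p^p$ for $g_1,g_2\ge0$. So \eqref{half} and Step 2 give $\Gamma\le2^{1/p-1/2}\Gamma+C$. Since $p>2$, this proves $\Gamma\ls1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\theta:=s/2$ and $a:=n/\theta$. We may assume that $f\ne0$.

\textbf{Step 1.} We show that, if $\Theta_t$ is admissible, $F_t:=\Theta_tf$, and $w\in A_1$, then
\begin{equation}\label{SN}
\int_\cx(\ca F)^sw\,d\mu\ls\int_\cx(\cn_a^*f)^sw\,d\mu.
\end{equation}
For any cube $I$, $\inf_I\cn_a^*f$ is positive because $f\ne0$, and finite by Lemma \ref{comp}. Fix $\Lambda>0$ and let
\[
\mathcal F_k:=\left\{I:\ \ell(I)\le\Lambda,\ 2^k<\inf_I\cn_a^*f\le2^{k+1}\right\}\qquad(k\in\mathbb Z).
\]
Let $J\in\mathcal F_k$ and $E:=\{x\in J:\cn_a^*f(x)<2^{k+2}\}$. Any $I\in\mathcal F_k$ with $I\subset J$ meets $E$, so $W_I\subset\{(y,t):\rho(y,E)<t\le\ell(J)\}$. Proposition \ref{saw} therefore gives
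\begin{equation}\label{pack}
\sum_{I\in\mathcal F_k,\,I\subset J}\alpha_I^2\mu(I)\ls4^k\mu(J).
\end{equation}
For a maximal cube $R$ of $\mathcal F_k$, let $F^R$ be the restriction of $F$ to $\bigcup\{W_I:I\in\mathcal F_k,\,I\subset R\}$. Use \eqref{tent}, and apply \eqref{pack} to the maximal cubes in the inner sum below. We obtain
\[
\int_\cx(\ca F^R)^2w\,d\mu\ls\int_0^\infty\sum_{\substack{I\in\mathcal F_k,\,I\subset R\\ \inf_I\cm w>\lambda}}\alpha_I^2\mu(I)\,d\lambda\ls4^k\int_R\cm w\,d\mu\ls4^kw(R).
\]
The function $\ca F^R$ vanishes outside $B(z_R,2\ell(R))$, and $w$ is doubling. So the H\"older inequality gives $\int(\ca F^R)^sw\,d\mu\ls2^{ks}w(R)$. For fixed $k$, the cubes $R$ are disjoint subsets of $\{\cn_a^*f>2^k\}$. Summing over $R$ and $k$ and letting $\Lambda\to\infty$ proves \eqref{SN}.

\textbf{Step 2.} For $w\in A_1$, $\cm$ is bounded on $L^2(w)$, that is, $\cm_\theta$ is bounded on $L^s(w)$. Hence \eqref{SN}, Lemma \ref{comp}, and Lemma \ref{extra} with $q=\infty$ give
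\begin{equation}\label{chain}
\|\ca F\|_X\ls\|\cn_a^*f\|_X\sim\|\cn_hf\|_X\sim\|\cR_hf\|_X\sim\|\widetilde\cR f\|_X.
\end{equation}
They also give $\|\cn_a^*f\|_X\ls\|f_L^+\|_X$ when $p_+(L)>2$. Taking $\Theta_t=Q_t$ proves (i) and one half of (iii).

\textbf{Step 3.} We prove (ii). Let $q<p_+(L)$, $w^{(q/s)'}\in A_1$, $b>n/s$, and $\kappa M\ge b$. Choose $p\in(\max\{2,q\},p_+(L))$ if $p_+(L)>2$, and $p:=2$ otherwise. In both cases $q<p$.

Let $G$ be an $R$-block, $\ell:=\ell(R)$, and $h:=\pi G$. For $t\le\ell$, we have $\omega_R(x)\le\omega_R(y)[1+\rho(x,y)/t]$, and so $\omega_R^b[P_th]_t\ls\cm_2(\omega_R^bh)$. For $u\le\ell<t$, we have $P_tT_u=(u/\tau)^{\kappa M}T_\tau$ with $\tau\sim t$. Hence, by \eqref{carl},
\[
[P_th]_t\ls\left[1+\frac{\rho(\cdot,R)}t\right]^{-b}\int_0^\ell\left(\frac ut\right)^{\kappa M}\langle G_u\rangle_t\,\frac{du}u\ls\left[1+\frac{\rho(\cdot,R)}t\right]^{-b}\left(\frac\ell t\right)^b\le\omega_R^{-b}.
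\]
Thus, $\cR_h(\pi G)\ls\omega_R^{-b}g$ with $g:=1+\cm_2(\omega_R^b\pi G)$. By Proposition \ref{synth}, the weak type $(p,p)$ of $\cm_2$, and the Kolmogorov inequality, $[g]_{q,2^j\ell}(z_R)\ls1$ for all $j\ge0$. Lemma \ref{blocks}(iii) now gives $\int[\cR_h(\pi G)]^sw\,d\mu\ls w(R)$.

Let $F_t:=Q_tf$ and write $F=\sum_i\lambda_iF^i$ as in Lemma \ref{blocks}(i). The series converges in $\mathcal H$, so $f=\sum_i\lambda_i\pi F^i$ in $L^2(\cx)$ and $\cR_hf\le\sum_i\lambda_i\cR_h(\pi F^i)$. Therefore,
\begin{equation}\label{NS}
\int_\cx(\cR_hf)^sw\,d\mu\ls\sum_i\lambda_i^sw(R_i)\ls\int_\cx(S_Lf)^sw\,d\mu,
\end{equation}
and Lemma \ref{extra} proves (ii).

\textbf{Step 4.} We complete the proof of (iii), keeping the notation of Step 3. Let $Z_t:=\Pi_tf-P_tP_tf$. Then $Z_t=A_tF_t$ and $t\partial_tZ_t=B_tF_t$, where
\[
A_t:=\sum_{k=1}^M\frac{2^k}{k!}Q_t^{k-1}\qquad\text{and}\qquad B_t:=2\kappa P_t-T_t.
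\]
Since $Z_u\to0$ in $L^2(\cx)$ as $u\to\infty$, integrating $\partial_u|Z_u|^2$ over $(t,\infty)$ gives $|Z_t|\le\mathcal V_AF+\mathcal V_BF$. From this, \eqref{rep}, and $P_tP_t=P_{2^{1/\kappa}t}$, we deduce that, almost everywhere,
\[
f_L^+\le\sum_i\lambda_i\left(\pi^\sharp F^i+\mathcal V_AF^i+\mathcal V_BF^i\right).
\]
By Proposition \ref{synth} and Lemma \ref{blocks}(iii), \eqref{NS} holds with $f_L^+$ in place of $\cR_hf$. Lemma \ref{extra} completes the proof of Theorem \ref{main}.
\end{proof}

\section{Homogeneous Higher Order Elliptic Operators}\label{s4}

In this section, $\cx=\rn$ and
\begin{equation}\label{op}
L:=(-1)^m\sum_{|\alpha|=|\beta|=m}\partial^\alpha(a_{\alpha,\beta}\partial^\beta)
\end{equation}
is defined by its form on $W^{m,2}(\rn)$. The coefficients are complex, bounded, and measurable. We assume only the G\aa rding inequality: for some $\lambda_0>0$,
\begin{equation}\label{gar}
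\Re\sum_{|\alpha|=|\beta|=m}\int_\rn a_{\alpha,\beta}\,\partial^\beta f\,\overline{\partial^\alpha f}\,dx\ge\lambda_0\|\nabla^mf\|_2^2\qquad(f\in W^{m,2}(\rn)).
\end{equation}

The following facts are known (see \cite[pp.\,66--67]{A} and \cite[Subsection 2.1]{CMY}). The operator $L$ satisfies Assumption \ref{AL} with $\kappa=2m$, and $t^m\nabla^mP_t$ also satisfies \eqref{od}. Let $p_+$ be the supremum of the $p$ for which $\{P_t\}$ is uniformly bounded on $L^p(\rn)$. Then $p_+>2$, and $p_+=\infty$ if $n\le2m$. For $2\le q<p_+$, $\{P_t\}$ satisfies $L^2$--$L^q$ off-diagonal estimates with exponential decay, and hence is $q$-local. Conversely, $q$-locality implies uniform $L^q$ boundedness. So $p_+(L)=p_+$, as in \cite{CMY,LYYY}. Let
\[
S_hf:=\left\{\int_0^\infty[t^m\nabla^mP_tf]_t^2\dt\right\}^{1/2}.
\]

\begin{theorem}\label{ell}
Let $L$ in \eqref{op} satisfy \eqref{gar}, and let $X$ satisfy Assumption \ref{AX} for some $s\in(0,1]$ and $q\in(1,\infty]$. Then, for any $f\in L^2(\rn)$,
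\[
\|S_Lf\|_X\ls\|S_hf\|_X\sim\|\cR_hf\|_X\sim\|\cn_hf\|_X\ls\|f_L^+\|_X.
\]
If $q<p_+(L)$, then all five quasi-norms are equivalent.
\end{theorem}

\begin{theorem}\label{sharp}
Let $L$ in \eqref{op} satisfy \eqref{gar}, and let $X=L^p(\rn)$ with $p\in(0,\infty)$. Then $H_{X,L}(\rn)$ coincides with the Hardy space defined by any one of $S_hf$, $\cR_hf$, $\cn_hf$, and $f_L^+$ if and only if $p<p_+(L)$.
\end{theorem}

\begin{remark}
Theorem \ref{ell} contains \cite[Theorem 3.1]{LYYY}. For $m=1$, $L^p$ estimates for $S_h$ with no upper restriction on $p$ go back to \cite{AHM}. Operators with $p_+(L)<\infty$ exist already for $m=1$ and $n\ge3$ (see \cite{HMM}). In Theorem \ref{sharp}, $H_{X,L}(\rn)$ is defined by $S_L$ for all $p$, as in \cite{LYYY}, rather than by duality for $p>2$.
\end{remark}

\subsection{Proof of Theorem \ref{ell}}

\begin{proof}[Proof of Theorem \ref{ell}]
By \eqref{gar}, $\partial_u\|e^{-uL}h\|_2^2\le-2\lambda_0\|\nabla^me^{-uL}h\|_2^2$. So $t^m\nabla^mP_t$ is admissible. In view of Theorem \ref{main} and Step 2 of its proof, it remains to show that $\|\widetilde\cR f\|_X\ls\|S_hf\|_X$.

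\textbf{Step 1.} We reduce to a convolution operator. Choose $\varphi\in C_{\rm c}^\infty(\mathbb R)$ with integral $1$ and vanishing moments of orders $1,\ldots,m$. Take its support so small that $\phi(x):=\prod_i\varphi(x_i)$ is supported in $B(0,1/2)$. For convolution kernels, we write $\phi_t:=t^{-n}\phi(\cdot/t)$. With $u_t:=P_tf$, the Taylor formula gives
\begin{equation}\label{poin}
[u_t-\phi_t*u_t]_{t/2}\ls[t^m\nabla^mu_t]_t.
\end{equation}
The moments of $(x\varphi)'$ of orders $0,\ldots,m$ vanish, so it is the derivative of order $m+1$ of a function in $C_{\rm c}^\infty(\mathbb R)$. Hence $\operatorname{div}(x\phi)=\sum_i\partial_i^m\chi^i$, where each $\chi^i\in C_{\rm c}^\infty(\rn)$ has integral $0$. Since $t\partial_tu_t=-2mt^{2m}Lu_t$,
\[
-t\partial_t(\phi_t*u_t)=\sum_i\chi_t^i*(t^m\partial_i^mu_t)+2m(-1)^m\sum_{\alpha,\beta}(\partial^\alpha\phi)_t*(a_{\alpha,\beta}t^m\partial^\beta u_t).
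\]
This is a finite sum $\sum_\nu\psi_t^\nu*G_t^\nu$, where $\psi^\nu\in C_{\rm c}^\infty(\rn)$ has integral $0$ and $|G_t^\nu|\ls|t^m\nabla^mu_t|$. Also, $\phi_t*u_t\to0$ uniformly as $t\to\infty$. By \eqref{poin},
\begin{equation}\label{red}
\widetilde\cR f\ls S_hf+\sum_\nu\mathcal U_{\psi^\nu}G^\nu,\qquad\mathcal U_\psi G(x):=\sup_{|x-y|<\tau}\left|\int_\tau^\infty\psi_t*G_t(y)\dt\right|.
\end{equation}

\textbf{Step 2.} Let $\psi$ be one of the $\psi^\nu$, let $G$ be an $R$-block, and let $h:=\int_0^\infty\psi_t*G_t\,dt/t$. For any $p\in(1,\infty)$, $\|h\|_p\ls\|\ca G\|_p$ by \cite[Theorem 6]{CMS}. For $p\in[2,\infty)$, \eqref{tent} and duality give $\|\ca G\|_p\ls|R|^{1/p}$. Next,
\[
\int_\tau^\infty\psi_t*G_t\dt-\phi_\tau*h=\int_\tau^\infty(\psi_t-\phi_\tau*\psi_t)*G_t\dt-\int_0^\tau\phi_\tau*\psi_t*G_t\dt.
\]
The two kernels on the right are bounded by constant multiples of $(\tau/t)t^{-n}\one_{B(0,Ct)}$ and $(t/\tau)\tau^{-n}\one_{B(0,C\tau)}$, respectively. So the right-hand side is bounded, by \eqref{carl}, and $\mathcal U_\psi G\ls1+\cm h$. Moreover, $\mathcal U_\psi G$ vanishes outside $B(z_R,C\ell(R))$. Thus, $\|\omega_R^b\,\mathcal U_\psi G\|_p\ls|R|^{1/p}$ for all $b\ge0$ and all $p\in[2,\infty)$.

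Let $w\in A_1$. By the reverse H\"older inequality, $w^{(p/s)'}\in A_1$ for some $p\in[2,\infty)$ controlled by $[w]_{A_1}$. Items (i) and (iii) of Lemma \ref{blocks} then give
\[
\int_\rn(\mathcal U_{\psi^\nu}G^\nu)^sw\,dx\ls\int_\rn(\ca G^\nu)^sw\,dx\ls\int_\rn(S_hf)^sw\,dx.
\]
By \eqref{red} and Lemma \ref{extra} with $q=\infty$, Theorem \ref{ell} follows.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

\begin{proof}[Proof of Theorem \ref{sharp}]
The sufficiency is contained in Theorem \ref{ell}. Suppose that one of the coincidences holds and that $p_+\le p<\infty$. Then $p>2$ and $n>2m$. As $t\to0$, $[P_tf]_t\to|f|$ in $L^2(\rn)$, so $|f|\le\cR_hf$ almost everywhere. Hence Theorem \ref{ell} gives
\begin{equation}\label{low}
\|f\|_p\ls\|S_Lf\|_p\qquad\text{for all }f\in L^2(\rn).
\end{equation}
The ellipticity constants, the locality constants, and the constant in \eqref{low} are invariant under dilations of the coefficients. So the estimates proved below for $P_1$ rescale to every $P_t$. We shall contradict the definition of $p_+$ by proving
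\begin{equation}\label{goal}
\|P_1h\|_{\widetilde r}\ls\|h\|_2\qquad\text{for some }\widetilde r>p_+.
\end{equation}
Indeed, after rescaling and interpolation with \eqref{od}, \eqref{goal} makes $\{P_t\}$ $q$-local for all $q\in[2,\widetilde r)$.

By the Young inequality,
\begin{equation}\label{young}
\|\langle g\rangle_t\|_{r_2}\ls t^{n/r_2-n/r_1}\|g\|_{r_1}\qquad(2\le r_1\le r_2<\infty).
\end{equation}
Apply the Minkowski inequality in \eqref{low}, and use \eqref{young} with $r_1=2$ for $t\ge1$. This gives
\begin{equation}\label{low2}
\|f\|_p^2\ls\|f\|_2^2+\int_0^1\|[Q_tf]_t\|_p^2\dt.
\end{equation}

\textbf{Step 1.} We prove \eqref{goal} when $p>p_+$. For $f$ in the domain of $L$, $Q_tf=t^{2m}P_tLf$, so \eqref{low2} gives $\|f\|_p\ls\|f\|_2+\|Lf\|_p$. By \eqref{gar} and the Plancherel theorem, the form of $L+e^\Delta$ is coercive on $W^{m,2}(\rn)$. Thus, $\mathcal G:=(L+e^\Delta)^{-1}$ is bounded from $L^2$ to $W^{m,2}\subset L^{2^*}$, where $2^*:=2n/(n-2m)$. Since $L\mathcal Gg=g-e^\Delta\mathcal Gg$ and $e^\Delta$ maps $L^2$ to $L^p$, we have
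\[
\|\mathcal Gg\|_{2^*}\ls\|g\|_2\qquad\text{and}\qquad\|\mathcal Gg\|_p\ls\|g\|_2+\|g\|_p.
\]
For $\vartheta\in(0,1)$, let $\frac1r:=\frac{1-\vartheta}2+\frac\vartheta p$ and $\frac1{\widetilde r}:=\frac{1-\vartheta}{2^*}+\frac\vartheta p$. Since $2<p_+<p$, we can choose $\vartheta$ so that $r<p_+<\widetilde r$.

Suppose that $\|g\|_2+\|g\|_r\le1$ and let $E:=\{|g|>1\}$, so that $|E|\le1$. The operator $\mathcal G\one_E$ is bounded from $L^2$ to $L^{2^*}$ and on $L^p$, hence from $L^r$ to $L^{\widetilde r}$. The function $g\one_{\rn\setminus E}$ has norm at most $1$ in both $L^2$ and $L^p$, so its image is bounded in $L^{2^*}\cap L^p\subset L^{\widetilde r}$. Therefore $\|\mathcal Gg\|_{\widetilde r}\ls\|g\|_2+\|g\|_r$. Now take $g:=(L+e^\Delta)P_1h$. Since $r<p_+$, we have $\|g\|_2+\|g\|_r\ls\|h\|_2$, and \eqref{goal} follows.

\textbf{Step 2.} From now on, $p=p_+$. We show that $\{P_t\}$ is $p$-local. Let $u:=P_1h$ and $\phi(y):=(1+|y-x_0|)^{-N}$. For any $x\in\rn$ and $t\le1$,
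\[
Q_t(\phi u)=t^{2m}P_t(\phi(x)Lu)+Q_t([\phi-\phi(x)]u).
\]
We have $\phi(x)\le(1+|x-y|)^N\phi(y)$ and $|\phi(y)-\phi(x)|\le N|x-y|(1+|x-y|)^N\phi(y)$. So locality gives
\[
[Q_t(\phi u)]_t\ls t\,\langle\phi(|u|+|Lu|)\rangle_t.
\]
Choose $r\in(2,p)$ with $n/r-n/p<1$. By \eqref{low2} and \eqref{young},
\[
\|\phi u\|_p\ls\|\phi u\|_2+\|\phi u\|_r+\|\phi Lu\|_r\ls\|\phi h\|_2.
\]
The last inequality uses Lemma \ref{loc}, $r<p_+$, and \eqref{young}. Since $x_0$ and $N$ are arbitrary, $\{P_t\}$ is $p$-local. By Lemma \ref{loc}(i), so is every $\{Q_t^k\}$.

\textbf{Step 3.} We prove \eqref{goal} by the argument of Gehring \cite{G}. Let $\|h\|_2=1$, $u:=P_1h$, and $2mM\ge n/p$. By Step 2, $\|u\|_p\ls1$. For $t\le1$, \eqref{diff} gives $\|(\Id-P_t)^Mu\|_p\ls t^{2mM}$. Since $\Id-(\Id-P_t)^M$ is $p$-local, it follows that $[u]_{p,t}\ls\cm_2u+1$. This also holds for $t>1$, because $\|u\|_p\ls1$. Hence $\cm_pu\ls\cm_2u+1$.

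The weak type $(1,1)$ inequality for $\cm$ and its reverse form (which follows from the Calder\'on--Zygmund decomposition) now give, for all $\lambda$ above some constant $\lambda_1$,
\[
\int_{\{|u|>\lambda\}}|u|^p\,dx\ls\lambda^p|\{\cm_pu>c\lambda\}|\le\lambda^p|\{\cm_2u>c'\lambda\}|\ls\lambda^{p-2}\int_{\{|u|>c''\lambda\}}|u|^2\,dx.
\]
Let $\epsilon\in(0,1)$, multiply by $\epsilon\lambda^{\epsilon-1}$, and integrate over $(\lambda_1,\Lambda)$. On $(0,\lambda_1)$, bound the left-hand side by $\|u\|_p^p$. Since $p>2$, we obtain
\[
\int_\rn|u|^p\min\{|u|,\Lambda\}^\epsilon\,dx\le\lambda_1^\epsilon\|u\|_p^p+C\epsilon\int_\rn|u|^p\min\{|u|,\Lambda\}^\epsilon\,dx,
\]
with $C$ independent of $\epsilon$ and $\Lambda$. Choose $\epsilon$ with $C\epsilon\le1/2$, absorb the last term, and let $\Lambda\to\infty$. This is \eqref{goal} with $\widetilde r=p+\epsilon$, and Theorem \ref{sharp} is proved.
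\end{proof}

\section{Applications}\label{s5}

We now specialize Theorems \ref{main} and \ref{ell} to concrete spaces on $\rn$.

\subsection{Weighted Hardy Spaces}

Let $A_p$ and $RH_r$ be the Muckenhoupt and the reverse H\"older classes, with $RH_1:=A_\infty$.

\begin{theorem}\label{wt}
Let $L$ in \eqref{op} satisfy \eqref{gar}, $p\in(0,\infty)$, and $w\in A_\infty$. Then $S_hf$, $\cR_hf$, and $\cn_hf$ have equivalent $L^p_w(\rn)$ quasi-norms for $f\in L^2(\rn)$. If $p<p_+(L)$ and $w\in RH_{(p_+(L)/p)'}$, then these are also equivalent to the quasi-norms of $S_Lf$ and $f_L^+$.
\end{theorem}

\begin{proof}
Choose $s<\min\{1,p\}$ with $w\in A_{p/s}$. For $X=L^p_w(\rn)$, $(X^{1/s})'$ is the space $L^{(p/s)'}$ with weight $w^{1-(p/s)'}$. For $q\in(p,\infty]$, this weight belongs to $A_{(p/s)'/(q/s)'}$ if and only if $w\in A_{p/s}\cap RH_{(q/p)'}$ (see \cite[Lemma 4.4]{AM}). So Assumption \ref{AX} holds with $q=\infty$. Under the additional hypothesis, it holds for $q<p_+(L)$ close to $p_+(L)$, by the self-improvement of reverse H\"older classes. Apply Theorem \ref{ell}.
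\end{proof}

\subsection{Variable, Mixed-Norm, Orlicz, Orlicz-Slice, and Morrey--Hardy Spaces}

Consider the following spaces, defined as in \cite[Subsections 5.2--5.6]{LYYY}. We assume that all their exponents and types lie in a compact subset of $(0,\infty)$. We denote by $r_\Phi^+$ an upper type of $\Phi$.
\begin{center}
\begin{tabular}{ll}
Space $X$ & Upper index $r_X$\\ \hline
$L^{r(\cdot)}(\rn)$, with $r(\cdot)$ globally log-H\"older continuous & $\operatorname{ess\,sup}r$\\
$L^{\vec r}(\rn)$ & $\max_ir_i$\\
$L^\Phi(\rn)$ & $r_\Phi^+$\\
$(E_\Phi^r)_t(\rn)$ & $\max\{r,r_\Phi^+\}$\\
$\mathcal M^p_r(\rn)$, with $r\le p$ & $p$
\end{tabular}
\end{center}

\begin{theorem}\label{others}
Let $X$ be one of these spaces, and let $L$ satisfy Assumption \ref{AL} on $\rn$. If $r_X<p_+(L)$, then $H_{X,L}(\rn)$ coincides with the Hardy spaces defined by $\cR_h$ and $\cn_h$, and, when $p_+(L)>2$, with the one defined by $f_L^+$. If $L$ is as in Theorem \ref{ell}, then the Hardy spaces defined by $S_h$, $\cR_h$, and $\cn_h$ coincide for every value of $r_X$.
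\end{theorem}

\begin{proof}
The verifications in \cite[Subsections 5.2--5.6]{LYYY}, which do not involve $L$, show that $X$ satisfies Assumption \ref{AX} for small $s$ and any $q>\max\{1,r_X\}$. Apply Theorems \ref{main} and \ref{ell}.
\end{proof}

\begin{remark}
Since $p_+(L)\ge2$, Theorem \ref{others} covers every log-H\"older exponent $r(\cdot)\le1$ and every operator considered in \cite{YZZ}. This settles the problem stated in \cite[Subsection 5.1]{YZZ}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} P. Auscher, On necessary and sufficient conditions for $L^p$-estimates of Riesz transforms associated to elliptic operators on $\rn$ and related estimates, Mem. Amer. Math. Soc. 186 (2007), no. 871.

\bibitem{AHM} P. Auscher, S. Hofmann and J. M. Martell, Vertical versus conical square functions, Trans. Amer. Math. Soc. 364 (2012), 5469--5489.

\bibitem{AM} P. Auscher and J. M. Martell, Weighted norm inequalities, off-diagonal estimates and elliptic operators. Part I, Adv. Math. 212 (2007), 225--276.

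\bibitem{C} A. P. Calder\'on, An atomic decomposition of distributions in parabolic $H^p$ spaces, Adv. Math. 25 (1977), 216--225.

\bibitem{CMY} J. Cao, S. Mayboroda and D. Yang, Maximal function characterizations of Hardy spaces associated to homogeneous higher order elliptic operators, Forum Math. 28 (2016), 823--856.

\bibitem{CD} A. Carbonaro and O. Dragi\v cevi\'c, On semigroup maximal operators associated with divergence-form operators with complex coefficients, arXiv:2207.11045.

\bibitem{Ch} M. Christ, A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral, Colloq. Math. 60/61 (1990), 601--628.

\bibitem{CK} M. Christ and A. Kiselev, Maximal functions associated to filtrations, J. Funct. Anal. 179 (2001), 409--425.

\bibitem{CMS} R. R. Coifman, Y. Meyer and E. M. Stein, Some new function spaces and their applications to harmonic analysis, J. Funct. Anal. 62 (1985), 304--335.

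\bibitem{CMP} D. Cruz-Uribe, J. M. Martell and C. P\'erez, Weights, Extrapolation and the Theory of Rubio de Francia, Birkh\"auser, Basel, 2011.

\bibitem{DL} X. T. Duong and J. Li, Hardy spaces associated to operators satisfying Davies--Gaffney estimates and bounded holomorphic functional calculus, J. Funct. Anal. 264 (2013), 1409--1437.

\bibitem{DLSY} X. T. Duong, J. Li, L. Song and L. Yan, Frame decomposition and radial maximal semigroup characterization of Hardy spaces associated to operators, arXiv:1903.01705.

\bibitem{FS} C. Fefferman and E. M. Stein, $H^p$ spaces of several variables, Acta Math. 129 (1972), 137--193.

\bibitem{G} F. W. Gehring, The $L^p$-integrability of the partial derivatives of a quasiconformal mapping, Acta Math. 130 (1973), 265--277.

\bibitem{HLMMY} S. Hofmann, G. Lu, D. Mitrea, M. Mitrea and L. Yan, Hardy spaces associated to non-negative self-adjoint operators satisfying Davies--Gaffney estimates, Mem. Amer. Math. Soc. 214 (2011), no. 1007.

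\bibitem{HM} S. Hofmann and S. Mayboroda, Hardy and BMO spaces associated to divergence form elliptic operators, Math. Ann. 344 (2009), 37--116.

\bibitem{HMM} S. Hofmann, S. Mayboroda and A. McIntosh, Second order elliptic operators with complex bounded measurable coefficients in $L^p$, Sobolev and Hardy spaces, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 44 (2011), 723--800.

\bibitem{LYYY} X. Lin, D. Yang, S. Yang and W. Yuan, Maximal function and Riesz transform characterizations of Hardy spaces associated with homogeneous higher order elliptic operators and ball quasi-Banach function spaces, arXiv:2207.03660.

\bibitem{MP} J. M. Martell and C. Prisuelos-Arribas, Weighted Hardy spaces associated with elliptic operators. Part II: Characterizations of $H^1_L(w)$, arXiv:1701.00920.

\bibitem{Mc} A. McIntosh, Operators which have an $H_\infty$ functional calculus, Proc. Centre Math. Anal. Austral. Nat. Univ. 14 (1986), 210--231.

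\bibitem{SHYY} Y. Sawano, K.-P. Ho, D. Yang and S. Yang, Hardy spaces for ball quasi-Banach function spaces, Dissertationes Math. 525 (2017), 1--102.

\bibitem{SY1} L. Song and L. Yan, A maximal function characterization for Hardy spaces associated to nonnegative self-adjoint operators satisfying Gaussian estimates, Adv. Math. 287 (2016), 463--484.

\bibitem{SY2} L. Song and L. Yan, Maximal function characterizations for Hardy spaces associated to nonnegative self-adjoint operators on spaces of homogeneous type, J. Evol. Equ. 18 (2018), 221--243.

\bibitem{YZZ} D. Yang, J. Zhang and C. Zhuo, Variable Hardy spaces associated with operators satisfying Davies--Gaffney estimates, Proc. Edinb. Math. Soc. (2) 61 (2018), 759--810.

\end{thebibliography}
\end{document}
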